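\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Mot}{\mathsf{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
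\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}

\title{Contact loci generate link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question of Kivinen, Oblomkov and Wyss whether the principal Hilbert schemes of a plane curve singularity are an exponential of its contact loci. Fitting ideals define a morphism from the monodromy-fixed part of the symmetric powers of the contact loci to the principal Hilbert schemes. All its fibers have Euler characteristic one, and it is split surjective on integral homology and on motives. Consequently the link Floer homology of an algebraic link is an explicit graded commutative ring generated by the contact loci.

We also give two singularities with equivariantly isomorphic contact loci of all orders whose principal Hilbert schemes have different dimensions. So there is no formula involving only the cohomology or the motives of the contact loci.
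\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC[x,y]$ be a reduced polynomial vanishing at the origin, and let $L\subset S^3$ be the link of the germ $(f,0)$. We study two sequences of varieties attached to this germ. The first consists of the restricted contact loci
\[X_n=\{\gamma\in (t\CC[t]/t^{n+1})^2\ |\ f(\gamma)=t^n\},\]
on which $\mu_n$ acts by rescaling $t$. The second consists of the principal Hilbert schemes $D_n=\Hilb^1_n(f)_0$, which parametrize principal ideals of colength $n$ in $\CO=\CC[[x,y]]/(f)$. Their Euler characteristics satisfy
\begin{equation}\label{chi}
\sum_{n\geq0}\chi(D_n)T^n=\exp\Big(\sum_{n\geq1}\frac{\chi(X_n)}{n}T^n\Big).
\end{equation}
Indeed, both sides equal the monodromy zeta function: the left by Campillo, Delgado and Gusein-Zade \cite{CDG} (see also \cite{OS}), the right by Denef and Loeser \cite{DL}.

Each side has a Floer-theoretic refinement. The cohomology of $X_n$ is the fixed point Floer homology of the $n$-th iterate of the monodromy, as conjectured in \cite{BFLN} and proved for curves in \cite{BL}. By work of Gorsky and N\'emethi \cite{GN}, the cohomology of the $D_n$ is the link Floer homology $HFL^-(L)$. Kivinen, Oblomkov and Wyss \cite{KOW} studied both sides through motivic integrals on symmetric powers. Guided by a conjecture of Ghiggini and Spano \cite{GS}, they asked whether \eqref{chi} lifts to an exponential relation in cohomology or in motives \cite[Section 5]{KOW}. We determine in which sense it does.

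The right hand side of \eqref{chi} has a natural geometric model. For $N$ divisible by $n!$ put
\[Y_n=(\Sym_n X_N)^{\mu_N}.\]
This does not depend on $N$. If $X_n^{\rm fr}\subset X_n$ is the locus where $\mu_n$ acts freely, then
\begin{equation}\label{exp}
\sum_{n\geq0}[Y_n]T^n=\Exp\Big(\sum_{n\geq1}[X_n^{\rm fr}/\mu_n]T^n\Big)
\end{equation}
in $K_0(Var_\CC)[[T]]$, where $\Exp$ is the plethystic exponential. Both $Y=\bigsqcup Y_n$ and $D=\bigsqcup D_n$ are commutative monoids, under addition of cycles and multiplication of ideals. A jet $\gamma\in X_n$ makes $\CC[t]/t^n$ an $\CO$-module, whose Fitting ideal is a point of $D_n$. This extends to a homomorphism $\alpha\colon Y\to D$.

\begin{theorem}[\ref{fibers}, \ref{onto}]\label{inmain}
For every $n$ the morphism $\alpha\colon Y_n\to D_n$ has the following properties.
\begin{enumerate}
\item Each of its fibers has Euler characteristic $1$.
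\item It is surjective on integral homology, and it makes the Voevodsky motive of $D_n$ a direct summand of the motive of $Y_n$.
\end{enumerate}
\end{theorem}

Part (1) says that \eqref{chi} holds one ideal at a time. Its proof uses neither a resolution nor a trace formula. We can also identify the kernel in part (2). Let $r$ be the number of branches and $\Lambda=\BZ^r/\BZ(1,\dots,1)$, so that $\BZ^r$ and $\Lambda$ are the first and second homology groups of $S^3\setminus L$. Orders and leading coefficients along the branches define a homomorphism $\Theta\colon D\to\BZ^r\times(\Lambda\otimes\CC^*)$.

\begin{theorem}[\ref{ring}]\label{inring}
The map $\Theta_*$ identifies the Pontryagin ring $\BH=H_*(D,\BZ)$ with the subring of $\BZ[\BZ^r]\otimes\bigwedge^*\Lambda$ generated by the images of $H_0(X_n/\mu_n)$ and $H_1(X_n/\mu_n)$ for $n\geq1$.
\end{theorem}

The generators can be read off from resolution graphs. Together with \cite{GN} this gives an exponential description of link Floer homology.

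\begin{corollary}[\ref{floer}]
With coefficients in $\BF_2$, the link Floer homology $HFL^-(L)$ is isomorphic to the image of the ring homomorphism
\[\Sym^*\Big(\bigoplus_n H_0(X_n/\mu_n)\Big)\otimes{\bigwedge}^*\Big(\bigoplus_n H_1(X_n/\mu_n)\Big)\longrightarrow \BF_2[\BZ^r]\otimes{\bigwedge}^*\Lambda .\]
\end{corollary}

This description uses the maps $\Theta\circ\alpha$ in addition to the spaces $X_n$. Our last result shows that some such additional input is necessary.

\begin{theorem}[\ref{pair}]\label{inpair}
There are germs $f,f'$ with four branches such that $X_n(f)$ and $X_n(f')$ are $\mu_n$-equivariantly isomorphic for all $n$, while
\[[D_{50}(f)]=3\BL^{42},\qquad [D_{50}(f')]=2\BL^{42}+\BL^{43}\]
in $K_0(Var_\CC)[\BL^{-1}]$.
\end{theorem}

In particular the motivic Igusa zeta function does not determine the series $P_{gel}(T)=\sum\BL^{-n}[D_n]T^n$ of \cite{KOW}. Likewise, the graded fixed point Floer homology groups of all iterates of the monodromy do not determine the bigraded link Floer homology.

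The closest earlier work is \cite{CDG}. There, symmetric powers of exceptional curves are mapped onto the projectivized extended semigroup $\Theta(D)$ in order to compute its Euler characteristic, and we use this construction in Section \ref{pont}. Integrals over unparametrized arcs were introduced in \cite{GLM}, and Gorsky \cite{Go} compared the motivic measure on functions with the measure on symmetric powers of arcs. Theorem \ref{inmain}(1) is a fiberwise statement of the same kind for finite jets. Our results concern plane curves only. They do not advance the monodromy conjecture, which is one of the motivations of \cite{KOW}.

Section \ref{back} collects what we need about Hilbert schemes and hyperplane arrangements. In Section \ref{fitt} we construct $\alpha$ and study its fibers. Section \ref{pont} treats homology and motives, and Section \ref{rft} translates the results into Floer theory. Section \ref{exa} contains an example and the proof of Theorem \ref{inpair}.

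\section{Background}\label{back}

Varieties are complex and carry their reduced structure. Homology has integer coefficients unless stated otherwise. A map is called constructible if its graph is constructible. We use freely that the Euler characteristic of constructible sets is additive and satisfies Fubini's theorem for such maps.

\subsection{Principal Hilbert schemes}

Let $R=\CC[[x,y]]$, with maximal ideal $\frm$, and let $f=f_1\cdots f_r$ be the factorization of $f$ in $R$. Fix a primitive parametrization of each branch. For $G\in R$ prime to $f$, let $v_j(G)$ and $a_j(G)$ be the order and the leading coefficient of $G$ on the $j$-th branch. We call
\[\ell(G)=\dim\CO/G\CO=\sum_jv_j(G)=|v(G)|\]
the \emph{length} of $G$. An ideal of colength at most $n$ contains $\frm^n$. Therefore
\begin{equation}\label{det}
\ell(G)\leq n\ \text{ and }\ G'-G\in\frm^{n+1}\quad\Longrightarrow\quad G'\in(1+\frm)G\ \text{ in }\CO.
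\end{equation}

Put $J_v=\{G\in R\ |\ v_j(G)\geq v_j\text{ for all }j\}$ and $h(v)=\dim R/J_v$. For $M>n$ let $\CG_n\subset\BP(R/\frm^M)$ be the set of classes of length $n$; the value of $M$ will be specified when it matters. This set is locally closed, being the locus where multiplication by $G$ on $\CO/\frm^M$ has corank $n$. It is the disjoint union of the finitely many closed, hence open, subsets
\[\CG_v=\CG_n\cap\BP(J_v/\frm^M),\qquad |v|=n.\]
A nonempty $\CG_v$ is the complement of the hyperplanes $a_1=0,\dots,a_r=0$ in $\BP(J_v/\frm^M)$.

\begin{lemma}\label{bundle}
The map $\CG_n\to D_n$, $G\mapsto G\CO$, is a Zariski locally trivial bundle of affine spaces. The connected components of $D_n$ are the images $D_v$ of the nonempty $\CG_v$, and $D_v$ is smooth of dimension $|v|-h(v)$.
\end{lemma}

\begin{proof}
A map of vector bundles of constant rank over a reduced base has locally free cokernel. Applied to multiplication by $G$, this shows that our map is a morphism. Over $D_n$ the preimages in $R/\frm^M$ of the ideals form a vector bundle $\CI$, and $\frm\CI+(f)$ is a subbundle of corank one because the ideals are principal. The tautological morphisms between $\CG_n$ and $\BP(\CI)\setminus\BP(\frm\CI+(f))$ are mutually inverse. The other assertions follow.
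\end{proof}

Using local sections we see that multiplication of ideals is a morphism. So is the homomorphism
\[\Theta=(v,\theta)\colon D\to\BZ^r\times\BT,\qquad \theta(G\CO)=(a_1(G):\dots:a_r(G))\in\BT=(\CC^*)^r/\CC^*.\]

\subsection{Hyperplane arrangements}

By an \emph{arrangement complement} we mean the complement $A$ of finitely many affine hyperplanes $\lambda_1=0,\dots,\lambda_s=0$ in an affine space. Brieskorn \cite{Br} proved that $H^*(A)$ is torsion free and is generated as a ring by the classes $d\lambda_i/(2\pi\sqrt{-1}\,\lambda_i)$. Hence $(\lambda_1,\dots,\lambda_s)\colon A\to(\CC^*)^s$ is split injective on homology. By Lemma \ref{bundle},
\begin{equation}\label{inj}
\theta_*\colon H_*(D_v)\to H_*(\BT)={\bigwedge}^*\Lambda\quad\text{is split injective.}
\end{equation}

\begin{lemma}\label{dense}
If $U$ is a dense Zariski open subset of an arrangement complement $A$, then $H_*(U)\to H_*(A)$ is surjective.
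\end{lemma}

\begin{proof}
It suffices to show that restriction is injective on cohomology with coefficients in $\BQ/\BZ$. We use induction on the number of hyperplanes, the case of none being clear. Let $A'\supset A$ be obtained by putting back one hyperplane $H$, and let $A''=A'\cap H$. Both are complements of fewer hyperplanes. Let $U'$ be the complement in $A'$ of the closure of $A\setminus U$. Then $U''=U'\cap H$ is dense in $A''$ and $U=U'\setminus U''$. Restriction maps the Gysin sequence
\[H^k(A')\to H^k(A)\to H^{k-1}(A'')\]
to the one for $U',U,U''$. Suppose that $c\in H^k(A)$ vanishes on $U$. Its residue vanishes on $U''$, hence is zero by induction. So $c$ extends to $A'$. The extension vanishes on the dense open subset $U$ of $A'$, hence is zero, again by induction.
\end{proof}

We write $\Mot(A)$ for the motive of $A$ in Voevodsky's category $DM(\CC,\BZ)$ \cite{MVW}.

\begin{lemma}\label{motive}
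If a morphism $B\to A$ of arrangement complements is surjective on homology, then $\Mot(B)\to\Mot(A)$ has a section.
\end{lemma}

\begin{proof}
Both motives are finite sums of objects $\BZ(j)[j]$, see \cite{Ch}. This follows by induction from the Gysin triangle $\Mot(A)\to\Mot(A')\to\Mot(A'')(1)[2]$, whose second map vanishes because a field has no motivic cohomology in degrees exceeding the weight. The group $\Hom(\BZ(i)[i],\BZ(j)[j])$ is $0$ for $j<i$ and $\BZ$ for $j=i$. Our morphism is thus block triangular. By Betti realization its diagonal blocks are the surjections $H_j(B)\to H_j(A)$. Right inverses of these blocks define a map $\Mot(A)\to\Mot(B)$, and the resulting endomorphism of $\Mot(A)$ is unipotent, hence invertible.
\end{proof}

\section{Contact loci and Fitting ideals}\label{fitt}

Let $\gamma=(x(t),y(t))\in(t\CC[[t]])^2$ be a nonzero arc. Exchanging $x$ and $y$ if necessary, write $x(t)=u^a$ and $y(t)=\tilde y(u)$ for a uniformizer $u$. Then $\CC[[t]]$ is free of rank $a$ over $\CC[[x]]$. Its zeroth Fitting ideal over $R$ is generated by the characteristic polynomial of $y$, namely
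\begin{equation}\label{roots}
G_\gamma=\prod_{\zeta\in\mu_a}\big(y-\tilde y(\zeta x^{1/a})\big).
\end{equation}
This is the $e$-th power of an equation of the image of $\gamma$, where $e$ is the degree of $\gamma$ over its image. In particular $v_j(G_\gamma)=\ord f_j(\gamma)$. If $\ord f(\gamma)=n$, then $\ell(G_\gamma)=n$, and since Fitting ideals commute with base change,
\[G_\gamma\CO=\Fitt_\CO(\CC[t]/t^n).\]
The right hand side depends only on the $n$-jet of $\gamma$. We obtain a map
\[\alpha\colon X_n\to D_n.\]
It is a morphism, because the Fitting ideal of the universal module over $\CO/\frm^n$ has constant colength along the reduced base $X_n$. It is $\mu_n$-invariant. The substitution $\gamma\mapsto\gamma(t^e)$ identifies $X_n$ with the fixed locus of $\mu_e$ in $X_{en}$, and
\begin{equation}\label{power}
\alpha(\gamma(t^e))=\alpha(\gamma)^e.
\end{equation}

Now let $N$ be divisible by $n!$. A $\mu_N$-orbit of size $d$ in $X_N$ is the same as a free $\mu_d$-orbit in $X_d$. So the points of $(\Sym_nX_N)^{\mu_N}$ are the formal sums
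\begin{equation}\label{cycle}
\sum_b e_bO_b,\qquad O_b\in X^{\rm fr}_{d_b}/\mu_{d_b}\ \text{ distinct},\qquad\sum_be_bd_b=n.
\end{equation}
This proves \eqref{exp} and the independence of $N$. For $\gamma\in X_n$ put $[\gamma]=\sum_{\zeta\in\mu_n}\gamma(\zeta t^{N/n})$. Summing such cycles gives a finite surjection
\[\bigsqcup_{\lambda\vdash n}\prod_iX_{\lambda_i}\to(\Sym_nX_N)^{\mu_N}.\]
We let $\alpha$ send \eqref{cycle} to $\prod_b\alpha(O_b)^{e_b}$. By \eqref{power} its composition with this surjection is the morphism $(\gamma_i)\mapsto\prod\alpha(\gamma_i)$. Hence the graph of $\alpha$ is closed, and is finite and bijective over the fixed locus. From now on $Y_n$ denotes the seminormalization of the fixed locus, which has the same topological space and the same class in $K_0(Var_\CC)$. Then $\alpha\colon Y_n\to D_n$ is a morphism.

\subsection{Truncated Puiseux roots}

Fix $n\geq1$, and put $N=n!$, $q=n+1$ and $M=nq+1$. Call $G\in R$ \emph{transverse} if it has multiplicity $m\leq n$ and the coefficient of $y^m$ is nonzero, and \emph{normalized} if this coefficient is $1$. A normalized $G$ factors as
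\[G=U\prod_{l=1}^m(y-y_l),\qquad U\in1+\frm,\quad y_l\in x\CC[[x^{1/N}]].\]
Let $V$ be the space of Puiseux polynomials with exponents in $\frac1N\BZ\cap[1,q)$. A \emph{pattern} is a $\mu_N$-stable multiset of at most $n$ elements of $V$. The truncations of the $y_l$ modulo $x^q$ form a pattern $p(G)$. Every pattern $p$ arises in this way, from the polynomial $G_p=\prod_{\eta\in p}(y-\eta)$. We have
\begin{equation}\label{cong}
G\equiv UG_{p(G)}\pmod{x^q}.
\end{equation}
So by \eqref{det}, if one of $G$ and $G_{p(G)}$ has length at most $n$, they generate the same ideal of $\CO$.

\begin{lemma}\label{convex}
The normalized germs with a given pattern $p$ form an affine subspace $G_p+L_p$ with $L_p\supset\frm^M$. The map $G\mapsto p(G)$ is constructible modulo $\frm^M$.
\end{lemma}

\begin{proof}
Choose an irrational $\rho$ with $q-1/N<\rho<q$. For $\eta\in V$ let $w_\eta$ be the monomial valuation on $\CC[[x^{1/N},y-\eta]]$ with $w_\eta(x)=1$ and $w_\eta(y-\eta)=\rho$. The initial term of $y-y_l$ is $y-\eta$ if $y_l\equiv\eta$ modulo $x^q$. Otherwise it is the leading term of $\eta-y_l$, which depends only on the truncation of $y_l$. Thus the initial term of a normalized $G$ depends only on $p(G)$, and its degree in $y-\eta$ is the multiplicity of $\eta$ in $p(G)$.

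Let $p$ have $m$ elements, and put
\[L_p=\{Q\in\frm^{m+1}\ |\ w_\eta(Q)>w_\eta(G_p)\text{ for all }\eta\in p\}.\]
If $p(G)=p$, then $G-G_p\in L_p$ by \eqref{cong} and the above. Conversely, an element of $G_p+L_p$ is normalized of multiplicity $m$, and each $\eta\in p$ occurs in its pattern as often as in $p$. So its pattern is $p$.

We have $\frm^M\subset L_p$, because $w_\eta\geq1$ on $\frm$ and $w_\eta(G_p)\leq m\rho<M$. Finally, $G-G_p\in L_p$ is a Boolean combination of polynomial conditions on finitely many coefficients of $G$ and of the elements of $p$.
\end{proof}

For $k\leq n$ let $\widetilde X_k\subset(t\CC[t]/t^M)^2$ be the preimage of $X_k$. It is the product of $X_k$ and an affine space.

\begin{lemma}\label{arcs}
On the part of $\widetilde X_k$ where $G_\gamma$ is transverse, $p(G_\gamma)$ is a well defined constructible function of $\gamma$, and its values are multiples of single $\mu_N$-orbits. If $b$ is an orbit with $\ell(G_b)=d$ and $ed\leq n$, then
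\[\chi\{\gamma\in\widetilde X_{ed}\ |\ p(G_\gamma)=eb\}=d.\]
\end{lemma}

\begin{proof}
By \eqref{roots} the pattern of an arc is a multiple of an orbit. Let $b$ be an orbit with $m$ elements, and write one of them as $\eta(x^{1/m})$. The polynomial $\eta(s)$ has order at least $m$ and degree less than $mq$, and the $\eta(\zeta s)$ with $\zeta\in\mu_m$ are distinct. By \eqref{roots}, $p(G_\gamma)=eb$ if and only if there is a series $\sigma=\sigma_et^e+\cdots$ with $\sigma_e\neq0$ and
\begin{equation}\label{crit}
x(t)=\sigma^m,\qquad y(t)\equiv\eta(\sigma)\pmod{t^{emq}}.
\end{equation}
Such a $\sigma$ is unique. It is determined by $x(t)$ and $\sigma_e$. Since $\eta$ has order at least $m$, the class of $\eta(\sigma)$ modulo $t^M$ is a regular function of $\sigma_e$, $\eta$ and $x(t)\bmod t^M$. As $emq<M$, this proves the first assertion.

Write $f(s^m,\eta(s))=cs^d+\cdots$ with $c\neq0$. Since $emq>n\geq ed$, condition \eqref{crit} gives $f(\gamma)=c\sigma_e^dt^{ed}+\cdots$. So $\gamma\in\widetilde X_{ed}$ exactly when $c\sigma_e^d=1$. For each of the $d$ solutions $\sigma_e$, the higher coefficients of $x(t)$ and the coefficients of $y(t)$ in degrees at least $emq$ are arbitrary, and they determine $\gamma$. Our set is therefore a disjoint union of $d$ affine spaces.
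\end{proof}

\subsection{The Euler characteristic of the fibers}

For $I\in D_n$ put $W_k(I)=\{\gamma\in X_k\ |\ I\subset\alpha(\gamma)\}$. For $\gamma\in W_k(I)$ there is a unique $I_\gamma\in D_{n-k}$ with $I=\alpha(\gamma)I_\gamma$.

\begin{proposition}\label{newton}
For every $I\in D_n$ we have $\sum_{k=1}^n\chi(W_k(I))=n$.
\end{proposition}

\begin{proof}
Let $\CG(I)$ be the fiber of $\CG_n\to D_n$ over $I$, and let
\[\CW=\bigsqcup_{k=1}^n\{(\gamma,G')\in\widetilde X_k\times\CG_{n-k}\ |\ G'\alpha(\gamma)=I\}.\]
By Lemma \ref{bundle} we have $\chi(\CG(I))=1$ and $\chi(\CW)=\sum_k\chi(W_k(I))$. Taking the tangent cone of $G$, respectively of $G_\gamma G'$, gives constructible maps from $\CG(I)$ and $\CW$ to $\bigsqcup_{m\leq n}\Sym_m\BP^1$. It suffices to show that their fibers over each cone $\tau$ satisfy
\[\chi(\CW_\tau)=n\,\chi(\CG(I)_\tau).\]

Choose linear coordinates such that the line $x=0$ does not belong to $\tau$. Then all germs involved are transverse. Let $\CP$ be the set of patterns $p$ with $G_p\in\CG(I)_\tau$. By \eqref{cong} and the two lemmas we have constructible maps
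\[\CG(I)_\tau\to\CP,\ \ G\mapsto p(G),\qquad\qquad\CW_\tau\to\CP,\ \ (\gamma,G')\mapsto p(G_\gamma)+p(G').\]
The fibers of the first map are affine spaces. Write $p\in\CP$ as $\sum_be_bb$ with distinct orbits $b$. The fiber of the second map over $p$ is the disjoint union, over $b$ and $1\leq e\leq e_b$, of the sets
\[\{\gamma\ |\ p(G_\gamma)=eb\}\times\{G'\ |\ p(G')=p-eb\}.\]
By the two lemmas its Euler characteristic is $\sum_be_b\ell(G_b)=\ell(G_p)=n$.
\end{proof}

\begin{theorem}\label{fibers}
Every fiber of $\alpha\colon Y_n\to D_n$ has Euler characteristic $1$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $I\in D_n$ consider
\[S=\bigsqcup_{k=1}^n\{(\gamma,\xi)\in X_k\times Y_{n-k}\ |\ \alpha(\gamma)\alpha(\xi)=I\}.\]
The fiber of $S$ over $\gamma\in W_k(I)$ is $\alpha^{-1}(I_\gamma)$. So $\chi(S)=n$ by induction and Proposition \ref{newton}. On the other hand, $(\gamma,\xi)\mapsto[\gamma]+\xi$ maps $S$ to $\alpha^{-1}(I)$. The preimages of the cycle \eqref{cycle} correspond to the jets $\gamma_0(t^e)$ with $\gamma_0\in O_b$ and $1\leq e\leq e_b$. There are $\sum e_bd_b=n$ of them, so $\chi(S)=n\,\chi(\alpha^{-1}(I))$.
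\end{proof}

Since $\chi(X_n)=\sum_{d|n}d\,\chi(X_d^{\rm fr}/\mu_d)$, Theorem \ref{fibers} and \eqref{exp} imply \eqref{chi}.

\section{The Pontryagin ring of the principal Hilbert schemes}\label{pont}

Fix $n\geq1$. Choose an embedded resolution $\pi\colon\Sigma\to\BA^2$ of the germ $f$, with nonempty exceptional divisor $E=\bigcup E_i$. By blowing up double points of the total transform, we may arrange that the multiplicities of $f$ along any two intersecting components add up to more than $n$. Such a resolution is called $n$-separating. Put $N_i=\ord_{E_i}f$, and let $E_i^\circ\subset E_i$ be the complement of the other components of the total transform. An arc through a double point has $\ord f>n$. Hence the strict transform of a germ of length at most $n$ meets $E$ only in $\bigsqcup E_i^\circ$.

The curve $E_i^\circ$ is smooth and affine with trivial Picard group, so its formal neighborhood in $\Sigma$ is isomorphic to $E_i^\circ\times\Spf\CC[[w]]$. There $\pi^*f=u(p)w^{N_i}+\cdots$ for a unit $u$ on $E_i^\circ$. For $p\in E_i^\circ$ put
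\[\gamma_p(t)=\pi(p,\lambda t),\qquad\text{where }\lambda^{N_i}u(p)=1.\]
This defines a morphism $E_i^\circ\to X_{N_i}/\mu_{N_i}$. Let $\beta_i\colon E_i^\circ\to D_{N_i}$ be its composition with $\alpha$. The germ $G_{\gamma_p}$ is reduced, and its strict transform is smooth and transverse to $E_i$ at $p$.

The next lemma is the observation behind the map $\Pi$ of \cite{CDG}.

\begin{lemma}\label{cdg}
Suppose that the strict transforms of $G,G'\in R$ meet $E$ only in $\bigsqcup E_i^\circ$ and cut out the same divisor on each $E_i$. Then $\Theta(G\CO)=\Theta(G'\CO)$.
\end{lemma}

\begin{proof}
The intersection form of $E$ is nondegenerate, so $G$ and $G'$ have the same multiplicity $m_i$ along each $E_i$. Their pullbacks are sections of $\CO_\Sigma(-\sum m_iE_i)$. These sections have the same zeros on each $E_i$ and do not vanish at the double points of the total transform. As $E$ is connected, their restrictions to $E$ differ by a single constant $\lambda\neq0$. So $G'/G$ takes the value $\lambda$ wherever the strict transform of $f$ meets $E$. This gives $v_j(G')=v_j(G)$ and $a_j(G')=\lambda a_j(G)$ for all $j$.
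\end{proof}

Let $D_v$ be a component of $D_n$. Put
\[m_i=\min_{G\in J_v}\ord_{E_i}G,\qquad k_i=-E_i\cdot\sum_jm_jE_j,\qquad B_v=\prod_i(E_i^\circ)^{k_i}.\]

\begin{proposition}\label{key}
The product of the maps $\beta_i$ sends $B_v$ to $D_v$ and is surjective on homology.
\end{proposition}

\begin{proof}
Take $M$ larger than $n$ and all $m_i$. Let $U\subset\CG_v$ be the dense open subset where $\ord_{E_i}G=m_i$ for all $i$. For $G\in U$ the strict transform cuts out a divisor of degree $k_i$ on $E_i$, supported in $E_i^\circ$. It is the zero divisor of a section that depends linearly on $G$. We obtain a morphism
\[\delta\colon U\to Z=\prod_i\Sym_{k_i}E_i^\circ.\]
The product of the $\beta_i$ descends to a morphism $\beta\colon Z\to D$. Lemma \ref{cdg} gives $\Theta(\beta\delta(G))=\Theta(G\CO)$ for $G\in U$. In particular $\beta(Z)\subset D_v$, since $Z$ is connected.

By \eqref{inj}, the map $\beta\delta$ and the projection $U\to D_v$ induce the same map on homology. This map is surjective by Lemmas \ref{bundle} and \ref{dense}. Hence $\beta_*$ is surjective.

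It remains to show that $H_*(B_v)\to H_*(Z)$ is surjective. Write $E_i^\circ=\BA^1\setminus\{q_1,\dots,q_s\}$. Then $\Sym_kE_i^\circ$ is the space of monic polynomials $P$ of degree $k$ with all $P(q_l)\neq0$. This is an arrangement complement of dimension $k$. So its homology is free, and the functions $P(q_l)$ embed it in $\bigwedge^{\leq k}\BZ^s$. These functions are multiplicative and identify $H_1(E_i^\circ)$ with $\BZ^s$. Therefore $H_*((E_i^\circ)^k)$ maps onto $\bigwedge^{\leq k}\BZ^s$, and hence onto $H_*(\Sym_kE_i^\circ)$. The K\"unneth formula completes the proof.
\end{proof}

\begin{theorem}\label{onto}
The map $\alpha_*\colon H_*(Y_n)\to H_*(D_n)$ is surjective, and $\Mot(Y_n)\to\Mot(D_n)$ has a section.
\end{theorem}

\begin{proof}
The map $B_v\to D_v$ factors through $Y_n$, by sending a tuple of points $p$ to $\sum[\gamma_p]$. This is a morphism to the seminormalization because $B_v$ is smooth. The first claim now follows from Proposition \ref{key}. Since $B_v$ is affine, the map $B_v\to D_v$ lifts to the affine bundle $\CG_v$. Both $B_v$ and $\CG_v$ are arrangement complements, and $\Mot(\CG_v)\cong\Mot(D_v)$. So the second claim follows from Lemma \ref{motive}.
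\end{proof}

To describe the ring $\BH=H_*(D)$, write $z^v$ for the basis of $\BZ[\BZ^r]$ and put $v(E_i)=(\ord_{E_i}f_j)_j$. The dual graph of the total transform is a tree, so the $j$-th branch is connected to $E_i$ through a unique point $q_{ij}\in E_i\setminus E_i^\circ$. For $q\in E_i\setminus E_i^\circ$ let $e_{i,q}\in\Lambda$ be the class of the indicator vector of $\{j\ |\ q_{ij}=q\}$. Let $\Lambda_i\subset\Lambda$ be the span of the $e_{i,q}$.

\begin{theorem}\label{ring}
The ring homomorphism $\Theta_*\colon\BH\to\BZ[\BZ^r]\otimes\bigwedge^*\Lambda$ is injective, with image a direct summand as an abelian group. The ring $\BH$ is generated by the images of $H_0(X_k/\mu_k)$ and $H_1(X_k/\mu_k)$ for $k\geq1$. For a component $D_v$ of $D_n$ we have
\begin{equation}\label{explicit}
\Theta_*H_*(D_v)=\prod_i\big(z^{v(E_i)}(\BZ\oplus\Lambda_i)\big)^{k_i},
\end{equation}
where a product of subgroups means the span of the products of their elements.
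\end{theorem}

\begin{proof}
The first claim is \eqref{inj}. The second follows from Proposition \ref{key}, since $E_i^\circ$ has homology only in degrees $0$ and $1$ and $\beta_i$ factors through $X_{N_i}/\mu_{N_i}$.

For \eqref{explicit} it remains to compute $\Theta\circ\beta_i$. Its first component is $v(E_i)$. For distinct $p,p'\in E_i^\circ$, the function $G_{\gamma_p}/G_{\gamma_{p'}}$ has divisor $p-p'$ on $E_i$ and is a nonzero constant on every other exceptional curve. Its value on the $j$-th branch is therefore its value at $q_{ij}$. So in homogeneous coordinates on $E_i$, and up to a translation in $\BT$,
\[\theta\beta_i(p)=\big(\det(p,q_{i1}):\dots:\det(p,q_{ir})\big).\]
A small loop around $q$ is thus sent to $e_{i,q}$.
\end{proof}

\section{Relation to Floer theories}\label{rft}

In this section the coefficients are $\BF_2$.

\subsection{Fixed point Floer homology}

Let $\varphi$ be the symplectic monodromy of the Milnor fiber. De la Bodega and de Lorenzo Poza \cite[Theorem 1.1]{BL} proved that for all $n\geq1$
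\begin{equation}\label{arcfloer}
HF_d(\varphi^n,+)\cong H_c^{d+2n+1}(X_n).
\end{equation}

\subsection{Link Floer homology}

We use the grading conventions of Gorsky and N\'emethi. Their main result \cite{GN} is an isomorphism $HFL^-_d(L,v)\cong H^{-2h(v)-d}(\CG_v)$ for every Alexander grading $v$. By Lemma \ref{bundle} and Poincar\'e duality it can be written as
\begin{equation}\label{gn}
HFL^-_d(L,v)\cong H_{-2h(v)-d}(D_v)\cong H_c^{d+2|v|}(D_v).
\end{equation}

\begin{corollary}\label{floer}
The group $HFL^-(L)$ is isomorphic to the subring of $\BF_2[\BZ^r]\otimes\bigwedge^*\Lambda$ generated by the images of $H_0(X_n/\mu_n)$ and $H_1(X_n/\mu_n)$ for $n\geq1$. An element of $z^v\bigwedge^i\Lambda$ has Alexander grading $v$ and Maslov grading $-2h(v)-i$. The resulting surjection $H_*(Y)\to HFL^-(L)$ has a kernel of Euler characteristic zero in every Alexander grading.
\end{corollary}

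\begin{proof}
The embedding in Theorem \ref{ring} is split, so it remains injective modulo $2$. Together with \eqref{gn} this gives the first two claims. The last one follows from Theorems \ref{onto} and \ref{fibers}.
\end{proof}

The product on $HFL^-(L)$ is obtained here by transport through \eqref{gn}, and our methods do not produce it from holomorphic curves.

\begin{question}
Can this product, and the maps $H_*(X_n/\mu_n)\to HFL^-(L)$, be constructed within Floer theory? For which other fibered links do they exist?
\end{question}

\section{Computations and examples}\label{exa}

\subsection{The node}

Let $f=xy$. The components of $X_n$ consist of the jets
\[\gamma=(\lambda t^a+\cdots,\lambda^{-1}t^b+\cdots),\qquad a+b=n,\quad a,b\geq1,\quad\lambda\in\CC^*.\]
By \eqref{roots} we have $\alpha(\gamma)=(x^b\pm\lambda^ny^a)$, with a sign depending only on $a$ and $b$. For $n>0$ each component of $D_n$ is a copy of $\CC^*$, and
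\[\BH=\BZ\oplus\big(z_1z_2\BZ[z_1,z_2]\otimes{\textstyle\bigwedge^*}\BZ\big).\]
The map $H_1(X_2)\to H_1(D_2)$ is multiplication by $\pm2$. So the quotient by $\mu_n$ in Theorem \ref{ring} is needed over $\BZ$ and over $\BF_2$. Over $\BQ$ it can be omitted.

\subsection{Two singularities with the same contact loci}

For $s=(\epsilon,\delta)\in\{\pm1\}^2$ put $u_s=y-\epsilon x-\delta x^2$. Consider
\begin{align*}
f&=(u_{++}^4-x^9)(u_{+-}^4-x^9)(u_{-+}^4-x^{13})(u_{--}^4-x^{13}),\\
f'&=(u_{++}^4-x^9)(u_{+-}^4-x^{13})(u_{-+}^4-x^9)(u_{--}^4-x^{13}).
\end{align*}

\begin{theorem}\label{pair}
For all $n$ there are $\mu_n$-equivariant isomorphisms $X_n(f)\cong X_n(f')$, compatible with the maps $\gamma\mapsto\gamma(t^e)$. Each of $D_{50}(f)$ and $D_{50}(f')$ has three components, all contractible. Their classes in $K_0(Var_\CC)[\BL^{-1}]$ are $\BL^{42},\BL^{42},\BL^{42}$ for $f$ and $\BL^{42},\BL^{42},\BL^{43}$ for $f'$.
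\end{theorem}

\begin{proof}
Write either germ as $F=\prod_s(u_s^4-x^{c(s)})$. For a nonzero arc $\gamma$ let $m=\min(\ord x,\ord y)$, and let $v_s$ be the order of the $s$-th factor along $\gamma$. Say that $\gamma$ is \emph{close to $s$} if $\ord u_s>2\ord x$. This holds for at most one $s$. Since $\gamma$ is tangent to at most one of the lines $y=\pm x$, we have $\min_sv_s=4m$. Moreover $\gamma$ is close to $s$ if and only if $v_s>8m$. Thus closeness is determined by the $v_s$. On $X_n$ these functions are upper semicontinuous with constant sum, hence locally constant. So closeness divides $X_n$ into five open and closed parts.

If $\gamma$ is close to no $s$, then $F(\gamma)$ has the same leading term as $\prod_su_s^4$. This part of $X_n$ is therefore the same for $f$ and $f'$. If $\gamma$ is close to $s$, then the other three $u_{s'}$ have the leading terms of $\pm2x^2$, $\pm2x$ and $\pm2x$. So in the coordinates $x$ and $u=u_s$ the corresponding part of $X_n$ is
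\[\{\ord u>2\ord x,\quad 2^{12}x^{16}(u^4-x^{c(s)})\equiv t^n\bmod t^{n+1}\}.\]
It depends only on $c(s)$. Each of the exponents $9$ and $13$ occurs twice in both germs, which gives the isomorphisms.

Next we determine the germs $G$ of length $50$. An irreducible germ that is close to no $s$ has length divisible by $4$. One that is close to $s$ has length $16m+v_s>24m$, so only $m\leq2$ can occur.
\begin{itemize}
\item If $m=1$, then $\ord u_s\geq3$. The length is $25$ if $c(s)=9$, and it is $28$ or $29$ if $c(s)=13$.
\item If $m=2$, then $\ord u_s\geq5$. The length is $50$ if $c(s)=9$, and it is at least $52$ if $c(s)=13$.
\end{itemize}
As $50\equiv2\bmod4$, the germ $G$ consists of two close branches of length $25$ or of one close branch of length $50$. In other words, $G$ is transverse of multiplicity two, and there are $s_1,s_2\in c^{-1}(9)$, possibly equal, such that its Puiseux roots satisfy
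\begin{equation}\label{two}
\ord_xu_{s_1}(x,y_1)>2,\qquad\ord_xu_{s_2}(x,y_2)>2.
\end{equation}
The three unordered pairs $\{s_1,s_2\}$ give three distinct vectors $v$.

Abbreviate $u_i=u_{s_i}$ and put
\[\kappa=\min\big(2,\ord_x(u_1-u_2)\big),\qquad J=(u_1u_2,\ x^3u_1,\ x^{3+\kappa}).\]
Condition \eqref{two} holds exactly when the Weierstrass polynomial of $G$ has the form
\[u_1u_2+x^3A(x)u_1+x^{3+\kappa}B(x).\]
For $s_1=s_2$ this is read off from the Newton polygon in $x$ and $u_1$. For $s_1\neq s_2$, condition \eqref{two} says that the polynomial is $(u_1+O(x^3))(u_2+O(x^3))$, which has this form. Conversely, the Newton polygon gives one root with $u_1=O(x^3)$, and the sum of the roots shows that the other one has $u_2=O(x^3)$.

So the germs with value $v$ are the elements of $J$ with nonzero coefficient of $y^2$. Hence $J_v=J$ and $\CG_v$ is an affine space. The ring $R/(u_1u_2)$ is free over $\CC[[x]]$ with basis $1,u_1$, and the image of $J$ has basis $x^{3+\kappa},x^3u_1$. Thus $h(v)=6+\kappa$. By Lemma \ref{bundle}, $D_v$ is contractible of class $\BL^{44-\kappa}$. For $s_1=s_2$ we have $\kappa=2$. For $s_1\neq s_2$ we have $\kappa=2$ in the case of $f$ and $\kappa=1$ in the case of $f'$.
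\end{proof}

By \eqref{arcfloer}, the two monodromies have isomorphic graded groups $HF_*(\varphi^n,+)$ for all $n$. By \eqref{gn}, the part of $HFL^-$ with $|v|=50$ has generators in Maslov degrees $-16,-16,-16$ for $f$ and $-16,-16,-14$ for $f'$.

\end{document}
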